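\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathscr M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\virt}{\mathrm{virt}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\im}{im}

\begin{document}

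\title[Punctured invariants with local coefficients]
{Punctured Gromov--Witten invariants with local coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rim tori refinement of the punctured Gromov--Witten invariants of a
projective simple normal crossing pair takes its insertions from an infinite
abelian cover of the evaluation space. We prove that it is determined by the
invariants of one finite cover. For a general rank one local system, the
twisted invariants are determined by the ordinary ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Degeneration formulas \cite{LR,IP2,Li} compute Gromov--Witten invariants by
matching curves along the singular locus of a special fiber. For normal
crossing degenerations, the curves to be matched are the punctured maps of
\cite{ACGS}. Wu \cite{Wu} made the matching explicit when the gluing strata
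are toric varieties. It is then governed by tropical data alone.

Strata with nonzero first cohomology bring in something new. The contact points
of a curve satisfy a relation in an abelian variety, so the evaluation map
lifts to an abelian cover, which is usually infinite. Ionel and Parker
\cite{IP1} introduced such lifts in the symplectic setting to keep track of
rim tori. Farajzadeh Tehrani and Zinger \cite{FTZ} pointed out that the
homology of these covers is often infinite dimensional, which makes the refined
invariants hard to use.

In this paper, we show that for projective pairs the infinite cover can be
replaced by a finite one, chosen independently of the genus and the curve class
(Theorem \ref{main}).

The result falls short of the problem behind this work, which is the conjecture
of Levine and Pandharipande \cite{LP} that all Gromov--Witten classes are
tautological. We prove no new case of that conjecture. Our theorem is a
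reduction: it removes the continuous part of the refinement and leaves finitely
many torsion characters, whose contributions we do not compute.

\subsection{The main results}

Let $X$ be a smooth projective variety of dimension $n\geq 2$, and let
$D=D_1+\dots+D_s$ be a simple normal crossing divisor with irreducible
components $D_j$. Fix a realizable decorated global type $\tau$ with total
curve class $\beta\in H_2(X,\ZZ)$. The moduli space $\M=\M(X,\tau)$ of stable
punctured maps is a proper Deligne--Mumford stack with a virtual class
$[\M]^{\virt}$ in its rational Chow group \cite{ACGS}.

Each leg $p$ of $\tau$ has a closed stratum $V_p$ and a contact order
$u_p\in\ZZ^s$, with $u_{p,j}=0$ unless $V_p\subseteq D_j$. There is an
evaluation map
\[
\ev:\M\longrightarrow W:=\prod_p V_p .
\]
Let $A_j$ be the cokernel of the restriction map of intermediate Jacobians
\[
J^{2n-3}(X)\longrightarrow J^{2n-3}(D_j)=\Alb(D_j).
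\]
A base point of $D_j$ gives a morphism $a_j:D_j\to A_j$, which we extend
linearly to $\mathrm{CH}_0(D_j)$. Fix a $1$-cycle $C_0$ of class $\beta$, put
$A=\prod_j A_j$, and define
\begin{equation}\label{defa}
a:W\longrightarrow A,\qquad
a\big((x_p)_p\big)_j=\sum_p u_{p,j}\,a_j(x_p)-a_j(D_j\cdot C_0).
\end{equation}
By Lemma \ref{abel}, the image of $\ev$ lies in the fiber $F=a^{-1}(0)$.

Let $\Lambda=H_1(A,\ZZ)$ and $T=\Hom(\Lambda,\CC^*)$, and let $\wt A$ be the
universal cover of $A$. For a positive integer $N$, consider the covers
\[
\wh W=W\times_A\wt A,\qquad W_N=W\times_{A,[N]}A .
\]
Both contain $F$ as the fiber over the origin. A character $\chi\in T$ gives a
local system $\CC_\chi$ on $A$ with stalk $\CC$ at the origin. Its pullback to
$W$, again denoted $\CC_\chi$, is canonically trivial on $F$.

\begin{definition}
The formula $\gamma\mapsto \ev^*(\gamma|_F)\cap[\M]^{\virt}$ defines the
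\emph{refined}, the \emph{level $N$} and the \emph{$\chi$-twisted} classes
\begin{gather*}
\wh\Omega:H^*(\wh W)\to H_*(\M),\qquad \Omega^{(N)}:H^*(W_N)\to H_*(\M),\\
\Omega_\chi:H^*(W,\CC_\chi)\to H_*(\M).
\end{gather*}
The ordinary punctured classes are $\Omega_1$.
\end{definition}

The comparison between these classes is controlled by the \emph{jump loci}
\[
\Sigma^k_m=\{\chi\in T : \dim H^k(W,\CC_\chi)\geq m\}.
\]

\begin{definition}\label{adapted}
A finite set $\cS$ of torsion cosets in $T$ is \emph{adapted} if
\begin{enumerate}
\item $T\in\cS$,
\item the connected components of an intersection of members are members, and
\item every jump locus is a union of members.
\end{enumerate}
We write $S(\chi)$ for the smallest member containing $\chi$.
\end{definition}

Adapted sets exist by Lemma \ref{exist}. Changing $\beta$ only translates $a$,
so $\cS$ can be chosen to depend only on the strata and the contact orders.

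\begin{theorem}\label{main}
Let $\cS$ be an adapted set.
\begin{enumerate}
\item For $\chi\in T$ and $\psi\in S(\chi)$, there is a graded linear map
\[
P_{\chi,\psi}:H^*(W,\CC_\chi)\to H^*(W,\CC_\psi)
\quad\text{with}\quad \Omega_\chi=\Omega_\psi\circ P_{\chi,\psi}.
\]
\item Suppose that every member of $\cS$ contains a character of order dividing
$N$. Then there is a graded linear map
\[
P:H^*(\wh W)\to H^*(W_N)
\quad\text{with}\quad \wh\Omega=\Omega^{(N)}\circ P .
\]
\end{enumerate}
These maps can be chosen in terms of $a:W\to A$ alone. In particular, they are
the same in every genus.
\end{theorem}

\begin{corollary}\label{generic}
For $\chi$ in a dense Zariski open subset of $T$, every $\chi$-twisted class is
an ordinary punctured class. In particular, if the ordinary classes push
forward to tautological classes on the moduli space of curves, so do the
$\chi$-twisted ones.
\end{corollary}

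\begin{proof}
If $\chi$ lies in no member of $\cS$ other than $T$, then $S(\chi)=T$. Apply
Theorem \ref{main}(1) with $\psi=1$.
\end{proof}

For a smooth divisor, the dependence on the contact orders is explicit.

\begin{theorem}\label{smooth}
Suppose that $D$ is smooth and connected. Let $e$ be the least common multiple
of the nonzero contact orders. There is an integer $N_D$, depending only on
$(X,D)$, such that the conclusion of Theorem \ref{main}(2) holds with $N=eN_D$.

If $D$ is a curve, we can take $N_D=1$. In this case the conclusion of Corollary
\ref{generic} holds for every $\chi$ such that $\chi^{u_p}\neq1$ whenever
$u_p\neq0$.
\end{theorem}

\subsection{Idea of the proof and structure of the paper}

In Section \ref{sec2}, we show that $\ev$ maps to $F$ and give two examples.

Section \ref{sec3} contains the main argument. Take a homology class coming
from a smooth projective variety that maps to $F$, and consider the characters
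at which it is nonzero in the twisted homology of $W$. Where the twisted Betti
numbers are constant, this set is open by linear algebra. Hodge theory shows
that it is also closed in $T$ (Lemma \ref{closed}). It is therefore a union of
members of $\cS$, and finitely many torsion characters detect it.

In Section \ref{sec4}, we apply this to the virtual class. The facts on torsion
cosets are in Appendix \ref{app}.

\subsection{Other approaches}

For smooth $D$, the cover $\wh W$ is the algebraic counterpart of the cover in
\cite{IP1,FTZ}, with the rim tori group taken modulo torsion. We neither use
nor prove a comparison with the symplectic virtual class. Refinements by
torsion points of Albanese varieties were introduced by Blomme and Carocci
\cite{BC} under the name of correlated invariants. They are of the kind that
remains after Theorem \ref{main}. Maulik and Ranganathan \cite{MR} reduce the
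ordinary logarithmic classes of a pair to the absolute classes of its strata.

The subcomplex used in Proposition \ref{local} comes from the formality argument
of \cite{DGMS}, in the version for local systems due to Simpson \cite{Si1}.
Green and Lazarsfeld \cite{GL} used the $\partial\bar\partial$-lemma in a
similar way to control the cohomology of line bundles under deformation. Mixed
Hodge structures attached to abelian covers are studied in \cite{EH}. What we
add is the closedness statement of Lemma \ref{closed} and its consequences.

\subsection{Conventions}

We work over $\CC$. Homology and cohomology have complex coefficients unless
stated otherwise. For a Deligne--Mumford stack they are those of the coarse
space. A \emph{torsion coset} is a translate of a connected subtorus by an
element of finite order.

\section{Punctured invariants and abelian covers}\label{sec2}

\subsection{Abel's theorem for punctured maps}

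\begin{lemma}\label{abel}
The map $a\circ\ev$ vanishes at every point of $\M$.
\end{lemma}

\begin{proof}
Let $\varphi:C\to X$ be a punctured map over a log point, and fix $j$. Let
$C_v$ be the normalization of a component of $C$. For a puncture or a branch of
a node $x\in C_v$, let $u_{x,j}$ be its outgoing contact order with $D_j$. It
is zero unless $\varphi(x)\in D_j$, and the two branches of a node have
opposite contact orders.

The divisor $D_j$ defines a section of the characteristic sheaf of $X$. On
$C_v$, its image in the groupified characteristic sheaf of the curve is the sum
of a section from the base point and of $u_{x,j}$ times the section defined by
each $x$. A section from the base point has trivial associated line bundle.
Hence
\[
\varphi^*\cO_X(D_j)|_{C_v}\cong\cO_{C_v}\Big(\sum_x u_{x,j}\,x\Big).
\]
This is the usual computation behind the balancing condition \cite{GS,ACGS}. If
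$\varphi(C_v)\not\subseteq D_j$, then $\sum_x u_{x,j}\,x$ is the pullback of
the divisor $D_j$ itself. In both cases,
\[
D_j\cdot\varphi_*[C_v]=\sum_x u_{x,j}\,[\varphi(x)]
\quad\text{in }\mathrm{CH}_0(D_j).
\]
When we sum over $v$, the terms of the nodes cancel. The $j$-th component of
$a\circ\ev$ at $\varphi$ is therefore $a_j\big(D_j\cdot(\varphi_*[C]-C_0)\big)$.

The cycle $\varphi_*[C]-C_0$ is homologically trivial, and the Abel--Jacobi map
commutes with restriction to $D_j$. So the Albanese class of its intersection
with $D_j$ comes from $J^{2n-3}(X)$, and vanishes in $A_j$.
\end{proof}

\subsection{Two examples}

The first example shows that a finite cover is needed in general.

\begin{example}
Let $D\subset\PP^2$ be a smooth cubic with a flex as origin, and consider lines
with one contact point of order $3$. Then $W=A=D$, the map $a$ is
multiplication by $3$, and $\M$ consists of the nine flex tangents. The
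ordinary classes span a line in $H_0(\M)$. The cover $\wh W$ has nine
components, each containing one point of $F$, so the refined classes span all
of $H_0(\M)$. Theorem \ref{smooth} gives $N=3$.
\end{example}

The second shows that the twisted classes can be nonzero at every character.

\begin{example}
Let $D\subset\PP^2$ be a smooth quartic, and consider lines with four contact
points of order $1$. Then $F\subset D^4$ is the preimage of the canonical system
$\PP^2\subset\mathrm{Sym}^4D$. Transverse lines are unobstructed and give a
dense open subset of $F$, so $\ev_*[\M]^{\virt}=[F]$. The normal bundle of the
canonical system is the kernel of $\cO^{\oplus3}\to\cO(1)$, which has $c_2=1$.
Hence $F^2=24$.

Every $\CC_\chi$ is trivial in a neighborhood of $F$. The cycle class of $F$
with supports thus defines $\gamma_\chi\in H^4(W,\CC_\chi)$, and
$\Omega_\chi(\gamma_\chi)$ has degree $24$.
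\end{example}

\section{Restriction of twisted cohomology to a fiber}\label{sec3}

In this section, $a:W\to A$ is any morphism from a smooth projective variety to
an abelian variety. We keep the notation $\Lambda$, $T$, $\wh W$, $W_N$, and fix
an adapted set $\cS$. Let $Y$ be a finite disjoint union of smooth projective
varieties, and let $f:Y\to W$ be a morphism with $a\circ f=0$. It lifts to
$\wh f=(f,0):Y\to\wh W$. Fix a degree $k$ and put
\[
I_\chi=\im\big(H^k(W,\CC_\chi)\to H^k(Y)\big),\qquad
\wh I=\im\big(H^k(\wh W)\to H^k(Y)\big).
\]

\begin{theorem}\label{top}
We have $I_\chi\subseteq I_\psi$ whenever $\psi\in S(\chi)$. If every member of
$\cS$ contains a character of order dividing $N$, then
\[
\wh I=\sum_{\psi^N=1}I_\psi=\im\big(H^k(W_N)\to H^k(Y)\big).
\]
\end{theorem}

Let $R=\CC[\Lambda]$, so that $T$ is the set of closed points of
$\operatorname{Spec}R$. Lift a finite triangulation of $W$ to $\wh W$. The
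resulting chain complex $(C_\bullet,\delta)$ is a bounded complex of finitely
generated free $R$-modules.

A finite dimensional $R$-module $E$ gives a local system on $A$, whose sections
are the locally constant equivariant maps from open subsets of $\wt A$ to $E$.
Its pullback to $W$ has cohomology
\[
H^k(W,E)=H^k\big(\Hom_R(C_\bullet,E)\big),
\]
and there is a restriction map $f^*:H^k(W,E)\to H^k(Y)\otimes E$. For
$c\in H_k(Y)$, put $\wh c=\wh f_*c\in H_k(C_\bullet)$. Then
\begin{equation}\label{pair}
\gamma(\wh c\,)=\langle f^*\gamma,c\rangle\in E
\qquad\text{for }\gamma\in H^k(W,E).
\end{equation}

\subsection{Infinitesimal deformations of a character}

We use the rank one case of the Hodge theory of harmonic bundles. Let
$\cA^\bullet$ denote the smooth complex forms on $W$.

\begin{theorem}[{\cite[\S2]{Si1}}]\label{simpson}
Let $\upsilon$ be a real harmonic $1$-form and $\theta$ a holomorphic $1$-form
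on $W$. Let forms act by wedge product, and put
\[
\nabla'=\partial+i\upsilon^{1,0}+\bar\theta,\qquad
\nabla''=\bar\partial+i\upsilon^{0,1}+\theta,\qquad \nabla=\nabla'+\nabla''.
\]
\begin{enumerate}
\item The inclusion $(\ker\nabla',\nabla'')\to(\cA^\bullet,\nabla)$ is a
quasi-isomorphism.
\item Every element of $\ker\nabla'$ has the form $\gamma_0+\nabla'\eta$, with
$\nabla'\gamma_0=\nabla''\gamma_0=0$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{local}
Let $\psi\in T$, and let $E$ be a finite dimensional $R$-module all of whose
composition factors are $\CC_\psi$. Then
$f^*H^k(W,E)\subseteq I_\psi\otimes E$.
\end{proposition}

\begin{proof}
Write the action of $\lambda\in\Lambda$ on $E$ as
$\exp(b(\lambda)+\nu(\lambda))$. Here $b:\Lambda\to\CC$ is an additive logarithm
of $\psi$, and $\nu(\lambda)$ is the logarithm of the unipotent operator
$\psi(\lambda)^{-1}\lambda$. Extend $b$ and $\nu$ to real linear maps on
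$\wt A$.

Multiplication by $\exp(b+\nu)$ identifies $E$-valued forms on $W$ with
equivariant forms on $\wh W$. Therefore $H^*(W,E)$ is the cohomology of
\[
(\cA^\bullet\otimes E,\ d+\omega+\alpha),\qquad
\omega=a^*db,\quad\alpha=a^*d\nu .
\]
Since $\exp(b+\nu)$ is the identity at the origin, the restriction to $Y$ is
given by the pullback of forms.

Write $\omega=i\upsilon+\theta+\bar\theta$, with $\upsilon$ real and $\theta$
holomorphic. Then $d+\omega$ is the operator $\nabla$ of Theorem \ref{simpson}.
The forms $\upsilon$, $\theta$ and the entries of $\alpha$ are pullbacks of
invariant forms on $A$. They are therefore killed by $\partial$, by
$\bar\partial$ and by $f^*$.

It follows that $\alpha$ anticommutes with $\nabla'$, and we have a subcomplex
\begin{equation}\label{sub}
(\ker\nabla'\otimes E,\ \nabla''+\alpha)\subseteq
(\cA^\bullet\otimes E,\ \nabla+\alpha).
\end{equation}
A composition series of $E$ filters both sides, and $\alpha$ acts as zero on the
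graded pieces. By Theorem \ref{simpson}(1), the inclusion \eqref{sub} is a
quasi-isomorphism.

So every class in $H^k(W,E)$ has a representative
$\gamma\in\ker\nabla'\otimes E$. Write $\gamma=\gamma_0+\nabla'\eta$ as in
Theorem \ref{simpson}(2). The form $\gamma_0$ defines a class in
$H^k(W,\CC_\psi)\otimes E$. On $Y$, both $f^*\gamma$ and $f^*\gamma_0$ are
closed, and
\[
f^*\gamma-f^*\gamma_0=\partial f^*\eta .
\]
A closed $\partial$-exact form on a compact K\"ahler manifold is exact, by the
$\partial\bar\partial$-lemma. Hence
$[f^*\gamma]=[f^*\gamma_0]\in I_\psi\otimes E$.
\end{proof}

\subsection{The characters that detect a class}

For $c\in H_k(Y)$, put
\[
Z_c=\{\chi\in T:\langle I_\chi,c\rangle\neq0\}.
\]

\begin{lemma}\label{closed}
The set $Z_c$ is the support of the $R$-module $R\,\wh c$. In particular, it is
Zariski closed, and it is empty only if $\wh c=0$.
\end{lemma}

\begin{proof}
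Suppose that $\psi$ is not in the support. There is then $r\in R$ with
$r(\psi)\neq0$ and $r\wh c=0$. For $\gamma\in H^k(W,\CC_\psi)$ we get
$r(\psi)\gamma(\wh c\,)=0$, so $\psi\notin Z_c$ by \eqref{pair}.

Conversely, suppose that $\psi\notin Z_c$, and let $\fm\subset R$ be its maximal
ideal. The module $Q=C_k/\delta C_{k+1}$ is finitely generated and contains
$H_k(C_\bullet)$. For $j\geq1$, the module $E=Q/\fm^jQ$ satisfies the hypothesis
of Proposition \ref{local}. The projection $\gamma:C_k\to E$ is a cocycle, so
\[
\gamma(\wh c\,)=\langle f^*\gamma,c\rangle\in\langle I_\psi,c\rangle\otimes E=0.
\]
Thus $\wh c\in\fm^jQ$ for all $j$. By Krull's intersection theorem, $\wh c$ is
killed by an element of $1+\fm$. So $\psi$ is not in the support.
\end{proof}

\begin{lemma}\label{union}
If $\chi\in Z_c$, then $S(\chi)\subseteq Z_c$.
\end{lemma}

\begin{proof}
Put $S=S(\chi)$. Let $S^\circ$ be the complement in $S$ of the members of $\cS$
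properly contained in it. This is a Zariski open subset containing $\chi$. A
jump locus that meets $S^\circ$ contains $S$, by Definition \ref{adapted}. So
the twisted Betti numbers of $W$ are constant on $S^\circ$. Since $C_\bullet$ is
bounded, the ranks of the specialized differentials $\delta(\psi)$ are constant
on $S^\circ$ as well.

Represent $\wh c$ by a cycle $z\in C_k$. By \eqref{pair}, a character $\psi$
lies in $Z_c$ exactly when $z(\psi)$ is not in the image of $\delta(\psi)$.
Equivalently, adding the column $z(\psi)$ to $\delta(\psi)$ increases its rank.
This is an open condition on $S^\circ$, and it holds at $\chi$. Thus $Z_c$
contains a nonempty open subset of the irreducible variety $S$. By Lemma
\ref{closed}, it contains $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Let $\psi\in S(\chi)$. By Lemma \ref{union}, every $c\in H_k(Y)$ that
annihilates $I_\psi$ also annihilates $I_\chi$. Hence $I_\chi\subseteq I_\psi$.

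The cochains of $W_N$ are the $N\Lambda$-invariant cochains of $\wh W$. They
form the direct sum of the eigenspaces $\Hom_R(C_\bullet,\CC_\psi)$ with
$\psi^N=1$. This gives the second equality and the inclusion
$\sum_{\psi^N=1}I_\psi\subseteq\wh I$.

Finally, suppose that $c$ annihilates this sum. Then $Z_c$ contains no character
of order dividing $N$. By Lemma \ref{union} and the choice of $N$, it is empty.
By Lemma \ref{closed}, $\wh c=0$, so $c$ annihilates $\wh I$. This proves the
opposite inclusion.
\end{proof}

\section{Proof of the reduction formula}\label{sec4}

\subsection{Normal crossing pairs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y\to F$ be the disjoint union of projective resolutions of the irreducible
components of $F$. By Theorem \ref{top}, in each degree we can choose linear
maps $P_{\chi,\psi}$ and $P$ that commute with the restrictions to $Y$. This
choice involves only $a$.

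Let $\xi\in H^*(F)$ be the difference between the restrictions to $F$ of a class
and of its image under one of these maps. Then $\xi$ pulls back to zero on $Y$.
It suffices to show that $\ev^*\xi\cap[Z]=0$ for every integral closed substack
$Z\subseteq\M$, since $[\M]^{\virt}$ is a rational combination of such cycles.

By Lemma \ref{abel}, $Z$ maps to $F$. Choose a component of $Z\times_FY$ that
dominates $Z$. It is a proper Deligne--Mumford stack. By Chow's lemma and
resolution of singularities, it is the image of a smooth projective variety
$Y'$. After cutting by general hyperplanes, we may assume that $h:Y'\to Z$ is
generically finite, of some degree $d>0$.

The map $\ev\circ h$ factors through $Y$, so $h^*\ev^*\xi=0$. The projection
formula gives
\[
d\cdot\ev^*\xi\cap[Z]=h_*\big(h^*\ev^*\xi\cap[Y']\big)=0.\qedhere
\]
\end{proof}

\subsection{Smooth divisors}

\begin{proof}[Proof of Theorem \ref{smooth}]
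Apply Lemma \ref{exist} to $a_1:D\to A$. We obtain closed subgroups
$H_1,\dots,H_t$ of $T$ such that every jump locus of $D$ is a union of connected
components of the $H_i$. Let $N_D$ be a common multiple of the numbers of
components of all intersections of the $H_i$.

Let $J$ be a set of pairs $(p,i)$ with $u_p\neq0$ and $1\leq i\leq t$, and put
\[
G_J=\{\chi\in T:\chi^{u_p}\in H_i\text{ for all }(p,i)\in J\}.
\]
Let $\cS$ be the set of connected components of all the $G_J$. It satisfies
conditions (1) and (2) of Definition \ref{adapted}.

To check (3), fix $\chi$. Take the largest $J$ with $\chi\in G_J$, and let $S$
be the component of $G_J$ containing $\chi$. For $\psi\in S$ and $(p,i)\in J$,
the characters $\psi^{u_p}$ and $\chi^{u_p}$ lie in the same component of $H_i$.
So every jump locus of $D$ containing $\chi^{u_p}$ contains $\psi^{u_p}$.

By \eqref{defa}, the local system $\CC_\chi$ on $W$ is the exterior product of
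the $\CC_{\chi^{u_p}}$. The K\"unneth formula now shows that each twisted Betti
number of $W$ is at least as large at $\psi$ as at $\chi$. Thus every jump locus
containing $\chi$ contains $S$, and $\cS$ is adapted.

Next we find the torsion points. Given $J$, let $H$ be the intersection of the
$H_i$ that occur in it, and let $H^\circ$ be its identity component. Then
$H^\circ\subseteq G_J$. For $\chi\in G_J$ we have $\chi^e\in H$, hence
$\chi^{eN_D}\in H^\circ$. Since $H^\circ$ is divisible, there is
$\chi'\in H^\circ$ with $(\chi/\chi')^{eN_D}=1$. The character $\chi/\chi'$ lies
in the same component of $G_J$ as $\chi$. So Theorem \ref{main}(2) applies with
$N=eN_D$.

Suppose that $D$ is a curve. The map $H_1(D,\ZZ)\to\Lambda$ is surjective,
because $\Alb(D)\to A$ has connected kernel. So every $\chi\neq1$ gives a
nontrivial local system on $D$, and the Betti numbers of these local systems do
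not depend on $\chi$. We may therefore take the $H_i$ to be $T$ and $\{1\}$,
which gives $N_D=1$. If $\chi^{u_p}\neq1$ whenever $u_p\neq0$, then $S(\chi)=T$,
and Theorem \ref{main}(1) applies with $\psi=1$.
\end{proof}

\appendix

\section{Torsion cosets and jump loci}\label{app}

In a diagonalizable group, the torsion cosets are exactly the connected
components of closed subgroups. Indeed, a torsion coset $\zeta T'$ is a
component of $\langle\zeta\rangle T'$. Conversely, every component of a closed
subgroup contains an element of finite order, because the identity component is
divisible and has finite index.

\begin{theorem}[{\cite[Theorem 4.2]{Si2}}]\label{jump}
Let $W$ be a smooth projective variety. For all $k$ and $m$, the set of
$\rho\in\Hom(H_1(W,\ZZ),\CC^*)$ with $\dim H^k(W,\CC_\rho)\geq m$ is a finite
union of torsion cosets.
\end{theorem}

\begin{lemma}\label{exist}
Let $a:W\to A$ be a morphism from a smooth projective variety to an abelian
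variety. There are closed subgroups $H_1,\dots,H_t$ of $T$ such that every jump
locus is a union of connected components of the $H_i$. In particular, adapted
sets exist.
\end{lemma}

\begin{proof}
The jump loci are the preimages of the finitely many sets in Theorem \ref{jump}
under the homomorphism $a^*:T\to\Hom(H_1(W,\ZZ),\CC^*)$. The preimage of a
component of a closed subgroup is a union of components of the preimage of that
subgroup. This gives the $H_i$. The components of all their intersections,
together with $T$, form an adapted set.
\end{proof}

\end{document}
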